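\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{latexsym}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{TheoremIntro}{Theorem}
\newtheorem*{CorollaryIntro}{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\OO}{{\mathcal{O}}}
\newcommand{\LL}{{\mathcal{L}}}
\newcommand{\VV}{{\mathcal{V}}}
\newcommand{\WW}{{\mathcal{W}}}
\newcommand{\XX}{{\mathcal{X}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\zero}{\operatorname{div}}
\newcommand{\Av}{\operatorname*{Av}}
\newcommand{\adeg}{\widehat{\operatorname{deg}}}
\newcommand{\acherncl}{\widehat{c}}
\newcommand{\Proof}{{\sl Proof.}\quad}
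\newcommand{\QED}{{\unskip\nobreak\hfil\penalty50\quad\null\nobreak\hfil
{$\Box$}\parfillskip0pt\finalhyphendemerits0\par\medskip}}

\begin{document}

\title[Subvarieties of canonical height zero]%
{Subvarieties of canonical height zero \\
in an abelian variety \\
over a finitely generated field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{canonical height, abelian variety, finitely generated field,
Bogomolov's conjecture, interpolation determinant}
\subjclass{Primary 11G50, 14G40; Secondary 11G10, 14K15}

\maketitle

\section*{Introduction}
This paper revisits \cite{MoCan}.
There A. Moriwaki attached a canonical height to each subvariety of an
abelian variety over a finitely generated field, and determined when it
vanishes. His argument starts from two solutions of Bogomolov's conjecture:
that of S. Zhang over number fields \cite{ZhEqui}, and his own over finitely
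generated fields \cite{MoArht}.
We prove the same theorem without assuming either, so that both are
reproved along the way. The main tool is the product formula, applied to a
determinant of monomials evaluated at differences of small points.

Throughout, $K$ is a finitely generated extension of $\QQ$ of transcendence
degree $d$. We fix a polarization
$\overline{B} = (B; \overline{H}_1, \ldots, \overline{H}_d)$, which consists of
a normal projective arithmetic variety $B$ with function field $K$ and
$d$ nef $C^{\infty}$-hermitian line bundles on it.
We consider an abelian variety $A$ over $K$ with a symmetric ample line bundle
$L$, and a projective model $(\mathcal{A}, \overline{\LL})$ of $(A,L)$ over $B$
in which $\overline{\LL}$ is a nef $C^{\infty}$-hermitian $\QQ$-line bundle.
Suppose that an $e$-dimensional subvariety $X$ of $A_{\overline{K}}$ is defined
over a finite extension $K'$ of $K$. Write $B'$ for the normalization of $B$ in
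$K'$, and $\XX$ for the closure of $X$ in $\mathcal{A} \times_B B'$.
The naive and the canonical height of $X$ are
\[
h(X) = \frac{\adeg\left( \acherncl_1(\overline{\LL})^{e+1} \cdot
\acherncl_1(\overline{H}_1) \cdots \acherncl_1(\overline{H}_d) \mid \XX \right)}
{[K':K]\,(e+1)\deg_L(X)},
\qquad
\hat{h}^{\overline{B}}_L(X) = \lim_{k \to \infty} \frac{h([k](X))}{k^2},
\]
where pull-backs are omitted from the notation.
This is the canonical height of \cite{MoCan}, which is characterized there by
having bounded difference from $h$ and being multiplied by $k^2$ under $[k]$.
We take the limit formula as the definition, and use nothing else from
\cite{MoCan} in proving its main theorem, which reads as follows.

\begin{TheoremIntro}[cf. Theorem~\ref{thm:main}]
Suppose that $\overline{B}$ is big, that is, each $\overline{H}_i$ is nef and
big. Then three conditions on a subvariety $X$ of $A_{\overline{K}}$ are
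equivalent:
\begin{enumerate}
\item
$X$ is a torsion translate of an abelian subvariety.
\item
For each $\epsilon > 0$, the points $x \in X(\overline{K})$ with
$\hat{h}^{\overline{B}}_L(x) \leq \epsilon$ are Zariski dense in $X$.
\item
$\hat{h}^{\overline{B}}_L(X) = 0$.
\end{enumerate}
\end{TheoremIntro}

As in \cite{MoCan}, the theorem applies to a smooth projective curve $X$ of
genus $g \geq 2$ over $K$, mapped to its Jacobian by
$j(x) = \omega_X - (2g-2)x$. Let $L_{\Theta}$ be the line bundle of a symmetric
theta divisor. Moriwaki's adelic self-intersection number of $\omega_X$ is a
positive multiple of $\hat{h}^{\overline{B}}_{L_{\Theta}}(j(X))$, so we also
recover his extension of Ullmo's theorem \cite{Ul}.

\begin{CorollaryIntro}[cf. Corollary~\ref{cor:curve}]
For a big polarization, $\hat{h}^{\overline{B}}_{L_{\Theta}}(j(X)) > 0$.
\end{CorollaryIntro}

We prove (1) $\Rightarrow$ (3) $\Rightarrow$ (2) $\Rightarrow$ (1).
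The first step is immediate, and the second is an induction on hyperplane
sections. The idea of the third is a comparison of two exponents.
Take many small points of $X$ in general position. At an archimedean place,
the box principle puts a proportion $\gg r^{2\dim X}$ of their differences
within distance $r$ of the origin. These differences are small points of $X-X$,
and the product formula for a determinant allows only a proportion
$\ll r^{2\dim(X-X)}$. Hence $\dim(X-X) = \dim X$, which says that $X$ is a
translate of an abelian subvariety.

The proofs of (2) $\Rightarrow$ (1) in \cite{ZhEqui} and \cite{MoArht} rest,
like \cite{Ul}, on the equidistribution of small points \cite{SUZ}, and so on
the arithmetic Hilbert--Samuel formula for perturbed metrics. They divide by
the stabilizer of $X$ and compare two measures along a generically finite
morphism from a high power of $X$.
Chen and Moriwaki \cite{CM} extend the equidistribution method to adelic
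curves. The recent papers \cite{Hul} and \cite{LLY} on globally valued fields
quote their theorem for the archimedean case, to which our situation belongs.
In \cite{MoCan}, (3) $\Rightarrow$ (1) is reduced to \cite{ZhEqui} by
specialization and induction on $d$.
None of these steps occurs below. Besides standard algebraic geometry and the
foundational properties of heights recalled in \S\ref{sec:prelim}, we need
only Cauchy's estimate, Lelong's volume inequality and Fatou's lemma.

The earlier work closest to ours is the quantitative proof over number fields
by David and Philippon \cite{DP1}, \cite{DP2}. We borrow three ideas from it:
the stretched embedding $x \mapsto (x, kx)$, the box principle that brings
differences of small points near the origin at an archimedean place, and a
Schwarz-type estimate at the origin. Using a determinant instead of an
auxiliary function is Laurent's method \cite{Lau}, and normalized determinants
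like ours serve as Green's functions in \cite{Ba}, \cite{Lo} and \cite{LY}.
Proposition~\ref{prop:cut} is a form of the easier half of Zhang's theorem on
successive minima \cite{ZhPos}, proved by a B\'ezout argument in the spirit of
\cite{DP1}.
What we add is the way these ingredients are combined: one determinant on
$X-X$ is averaged over all pairings of one set of points of $X$.
This needs no Siegel lemma and no zero estimate. Moreover, the points depend
neither on $r$ nor on the place, so no estimate has to be uniform in the place,
and the case $d>0$ is no harder than the case $d=0$.

\section{Preliminaries}
\label{sec:prelim}
Our conventions for Arakelov geometry are those of \cite{MoArht}.
Thus a hermitian $\QQ$-line bundle is {\em nef} if it has semipositive
curvature and non-negative arithmetic degree on every one-dimensional integral
closed subscheme. It is {\em big} if it is big on the fiber over $\QQ$ and some
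power has a non-zero section of supremum norm less than $1$.
Subvarieties are closed and integral. For a complex vector $w$ we put
$\Vert w \Vert = \max_a |w_a|$, and $\Av$ denotes the arithmetic mean over a
finite set. From now on we drop $\overline{B}$ from the notation for heights.

Passing from $K$ to a finite extension $K'$, with the pulled-back polarization
on $B'$, multiplies all heights by $[K':K]$ and preserves bigness.
Here are the other facts about heights that we use.

\medskip
$\bullet$ {\bf Positivity}:
An intersection number of nef hermitian $\QQ$-line bundles along an integral
closed subscheme is non-negative. This is \cite[Proposition~2.3]{MoArht}, or
Kleiman's theorem if the subscheme lies over a prime number.
A top-degree product of semipositive $(1,1)$-forms is a non-negative measure.

\medskip
$\bullet$ {\bf Product formula} \cite[\S 3.2]{MoArht}:
Let $\Sigma$ be the set of field embeddings $\sigma : K \to \CC$. It is the
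complement in $B(\CC)$ of countably many nowhere dense algebraic subsets, and
it carries the measure
$\mu = c_1(\overline{H}_1) \wedge \cdots \wedge c_1(\overline{H}_d)$
(the counting measure if $d=0$).
The Weil height of a non-zero vector $w = (w_a)$ with entries in $K'$ is
\[
h_{nv}(w) = \sum_{\Gamma} \delta_{\Gamma} \max_a \{ -\ord_{\Gamma}(w_a) \}
+ \int_{\Sigma} \Av_{\tau \mid \sigma} \log \Vert \tau w \Vert \, d\mu(\sigma).
\]
Here $\tau$ runs over the embeddings of $K'$ extending $\sigma$,
$\Gamma$ runs over the prime divisors of $B'$, and
$\delta_{\Gamma} = [K':K]^{-1}\adeg( \acherncl_1(\overline{H}_1) \cdots
\acherncl_1(\overline{H}_d) \mid \Gamma) \geq 0$.
The integrand is integrable, and the value does not depend on $K'$.
The product formula says that $h_{nv}(b) = 0$ for a single non-zero element $b$.
Hence $h_{nv}$ is a function on $\PP^m(\overline{K})$. Clearly
$h_{nv}(w \otimes w') = h_{nv}(w) + h_{nv}(w')$.

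The total mass $\mu(\Sigma)$ is the intersection number $(H_1 \cdots H_d)$ on
$B_{\QQ}$. An intersection number of nef and big line bundles is positive
(cf. \cite[Theorems~1.6.1 and 2.2.16]{Laz}), so
\begin{equation}
\label{eqn:mass}
0 < \mu(\Sigma) < \infty \quad\text{if $\overline{B}$ is big.}
\end{equation}

\medskip
$\bullet$ {\bf N\'eron--Tate height of points} \cite[\S\S 3.3--3.4]{MoArht}:
For a symmetric line bundle $L'$ on an abelian variety, $\hat{h}_{L'}$ is a
quadratic form on the group of $\overline{K}$-points. It is additive in $L'$,
compatible with pull-back by homomorphisms, and non-negative if $L'$ is ample.
If $A \subseteq \PP^m_K$ and $L = \OO_A(1)$, there is a constant $C$ with
\begin{equation}
\label{eqn:compare}
|\hat{h}_L(x) - h(x)| \leq C, \qquad |\hat{h}_L(x) - h_{nv}(x)| \leq C
\qquad (x \in A(\overline{K})).
\end{equation}
If $\overline{B}$ is big and $L'$ is ample, then by Northcott's theorem
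a point with $\hat{h}_{L'}(x) = 0$ is torsion \cite[Proposition~3.4.1]{MoArht}.

\medskip
We use the product formula through the following form of Liouville's inequality.

\begin{Lemma}
\label{lem:liouville}
Let $\Delta(w_1, \ldots, w_N)$ be a polynomial with integer coefficients,
homogeneous of degree $D$ in each of the vectors $w_j$. For non-zero complex
vectors put
\[
\Vert \Delta \Vert (w_1, \ldots, w_N) =
\frac{|\Delta(w_1, \ldots, w_N)|}{\Vert w_1 \Vert^D \cdots \Vert w_N \Vert^D}.
\]
If $w_1, \ldots, w_N$ are non-zero vectors over $K'$ at which $\Delta$ does not
vanish, then
\[
- \int_{\Sigma} \Av_{\tau \mid \sigma}
\log \Vert \Delta \Vert (\tau w_1, \ldots, \tau w_N) \, d\mu(\sigma)
\leq D \sum_{j=1}^N h_{nv}(w_j).
\]
\end{Lemma}

\Proof
Put $b = \Delta(w_1, \ldots, w_N)$. The product formula and the ultrametric
inequality give
\[
- \int_{\Sigma} \Av_{\tau \mid \sigma} \log |\tau b| \, d\mu
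= - \sum_{\Gamma} \delta_{\Gamma} \ord_{\Gamma}(b)
\leq D \sum_j \sum_{\Gamma} \delta_{\Gamma} \max_a \{ -\ord_{\Gamma}(w_{ja}) \}.
\]
Add $D \sum_j \int_{\Sigma} \Av_{\tau \mid \sigma} \log \Vert \tau w_j \Vert \, d\mu$
to both ends.
\QED

The next lemma puts the model in a convenient form.

\begin{Lemma}
\label{lem:model}
After a change of $L$ and $\overline{\LL}$ which multiplies $\hat{h}_L$ by a
positive constant, we may assume the following.
\begin{enumerate}
\item[$(*)$]
$A \subseteq \PP^m_K$, $L = \OO_A(1)$, $\overline{\LL}$ is a nef hermitian line
bundle, and the homogeneous coordinates extend to global sections
$s_0, \ldots, s_m$ of $\LL$ with $\sum_a \Vert s_a \Vert_{\sup} \leq 1$.
\end{enumerate}
\end{Lemma}

\Proof
Raising $L$ and $\overline{\LL}$ to the $l$-th power multiplies $h$ by $l$.
So we may assume that $L$ is very ample and that $\LL$ is a line bundle
extending it. Let $p : \mathcal{A} \to B$ be the structure morphism.
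A basis of $H^0(A,L)$ consists of rational sections of $p_*\LL$.
Multiplying them by a suitable non-zero section of a very ample line bundle $M$
on $B$ clears their poles, and gives global sections $s_a$ of $\LL \otimes p^*M$.
Equip $M$ with a Fubini--Study metric multiplied by a small positive constant.
Then $\overline{M}$ is nef and $\sum_a \Vert s_a \Vert_{\sup} \leq 1$.
By the projection formula \cite[\S 1]{MoArht}, replacing $\overline{\LL}$ by
$\overline{\LL} \otimes p^*\overline{M}$ adds the constant
$\adeg(\acherncl_1(\overline{M}) \cdot \acherncl_1(\overline{H}_1) \cdots
\acherncl_1(\overline{H}_d))$ to $h$, and so leaves $\hat{h}_L$ unchanged.
\QED

\section{Determinants on the difference variety}
\label{sec:det}
Heights play no role in this section.

\subsection{Construction of the determinants}
\label{subsec:construction}
Over a field of characteristic zero, consider an abelian variety
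$A \subseteq \PP^m$ with $L = \OO_A(1)$ symmetric, and a geometrically integral
subvariety $X$. Let $Y = X - X$ be the image of $X \times X$ under subtraction,
and put $e = \dim X$ and $q = \dim Y$.

For $k \geq 1$, compose $y \mapsto (y, ky)$ with the Segre embedding.
This gives a closed embedding
\[
\psi_k : A \longrightarrow \PP^{(m+1)^2-1}, \qquad
\psi_k^*\OO(1) \simeq L^{\otimes (k^2+1)}.
\]
By Serre's vanishing theorem we can choose $D \geq 1$ such that every section of
$\psi_k^*\OO(D)$ on $Y$ comes from a form of degree $D$. Put
\[
n = (k^2+1)D, \qquad N = \dim H^0(Y, L^{\otimes n}).
\]
Choose monomials $F_1, \ldots, F_N$ of degree $D$ which give a basis of this
space, and set
\[
\Delta_k(w_1, \ldots, w_N) = \det \left( F_i(w_j) \right)_{1 \leq i,j \leq N}.
\]
As the $F_i$ are linearly independent on $\psi_k(Y)$, the determinant
$\Delta_k(\psi_k(y_1), \ldots, \psi_k(y_N))$ does not vanish identically on
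$Y^N$. These choices remain valid after any extension of the ground field.
The integers $D$, $n$ and $N$ depend on $k$. As $k \to \infty$ we have
$n \to \infty$ and $D/n \to 0$, and $N$ is eventually the value at $n$ of the
Hilbert polynomial of $Y$, which has degree $q$.

When the ground field is $\CC$, we define functions on $Y(\CC)^N$ and on
$X(\CC)^{2N}$ by
\begin{align*}
G_k(y_1, \ldots, y_N) & = -\frac{1}{nN} \log
\frac{\Vert \Delta_k \Vert (\psi_k(y_1), \ldots, \psi_k(y_N))}{N!}, \\
E_k(x_1, \ldots, x_{2N}) & = \Av_{\gamma \in \mathfrak{S}_{2N}}
G_k\left( x_{\gamma(1)} - x_{\gamma(2)}, \ldots,
x_{\gamma(2N-1)} - x_{\gamma(2N)} \right).
\end{align*}
Since $|F_i(w)| \leq \Vert w \Vert^D$, both take values in $[0, +\infty]$.

\subsection{A lower bound over the complex numbers}
In this subsection the ground field is $\CC$. Our aim is the following estimate.

\begin{Proposition}
\label{prop:local}
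If $q > e$, then
$\displaystyle \liminf_{k \to \infty} \ \inf_{X(\CC)^{2N}} E_k > 0$.
\end{Proposition}

Write $A(\CC) = \CC^g/\Lambda$, and let $\Phi$ be the positive definite
hermitian form of $L$. Give $\CC^g$ the norm defined by
$|z|^2 = \frac{\pi}{2}\Phi(z,z)$, and give $A(\CC)$ the induced
translation-invariant distance.
By the Appell--Humbert theorem \cite[\S\S 2--3]{Mu}, the embedding in $\PP^m$
is given by a nowhere zero vector $\theta = (\theta_0, \ldots, \theta_m)$ of
entire functions such that $\Vert \theta(z) \Vert \exp(-|z|^2)$ is
$\Lambda$-periodic. Thus $\log \Vert \theta(z) \Vert - |z|^2$ is bounded in
absolute value by a constant $c_0$. The embedding $\psi_k$ is given by
$w(z) = \theta(z) \otimes \theta(kz)$, and therefore
\begin{equation}
\label{eqn:theta}
\exp(-2c_0 D) \leq \Vert w(z) \Vert^D \leq \exp(n|z|^2 + 2c_0 D).
\end{equation}

The proposition follows from two lemmas. The first says that the determinant
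is small when too many of the points lie near the origin.

\begin{Lemma}
\label{lem:cluster}
There is a constant $c_1$ such that, for each sufficiently small $r > 0$,
\[
G_k(y_1, \ldots, y_N) \geq
r^2 \left( \frac{\#\{ j \mid \dist(y_j, 0) \leq r \}}{N} - c_1 r^{2q} \right) - o(1)
\]
as $k \to \infty$, uniformly on $Y(\CC)^N$.
\end{Lemma}

\Proof
Say $\theta_0(0) \neq 0$. Among the functions
$\theta_a/\theta_0 - \theta_a(0)/\theta_0(0)$ we can find local coordinates
$u = (u_1, \ldots, u_g)$ at $z=0$. On a small coordinate neighborhood we have
$\kappa^{-1}|z| \leq \Vert u \Vert \leq \kappa |z|$ for some $\kappa \geq 1$.
Take $r$ so small that this neighborhood contains the ball $|z| \leq r$ and the
polydisc $\Vert u \Vert \leq 3\kappa r$. Put
\[
T = \lceil (9\kappa^4 + 2) r^2 n \rceil, \qquad
R = \dim H^0(Y, L^{\otimes T}), \qquad \eta = \exp(-r^2 n).
\]

Let $P_i$ be the Taylor polynomial of degree $T$, in the coordinates $u$, of
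$f_i(z) = F_i(w(z))$. On the polydisc we have $|z| \leq 3\kappa^2 r$, so that
$|f_i| \leq S := \exp(9\kappa^4 r^2 n + 2c_0 D)$ by \eqref{eqn:theta}.
Cauchy's estimate on complex lines through $u = 0$ bounds the homogeneous part
of degree $l$ of $f_i$ by $3^{-l}S$ on $\Vert u \Vert \leq \kappa r$.
Sum over $l > T$ and use \eqref{eqn:theta} again. For $|z| \leq r$ we obtain
\begin{equation}
\label{eqn:taylor}
\frac{|f_i(z) - P_i(u(z))|}{\Vert w(z) \Vert^D}
\leq \exp(-T + 9\kappa^4 r^2 n + 4c_0 D) \leq \eta,
\end{equation}
provided $k$ is so large that $4c_0 D \leq r^2 n$.

Let $z_j \in \CC^g$ be a shortest lift of $y_j$, and put
$I = \{ j \mid |z_j| \leq r \}$. We have to bound the determinant of the matrix
$\left( f_i(z_j)/\Vert w(z_j) \Vert^D \right)_{i,j}$, whose entries have
absolute value at most $1$. For $j \in I$, split the $j$-th column into the
main part $\left( P_i(u(z_j))/\Vert w(z_j) \Vert^D \right)_i$ and a remainder.
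By \eqref{eqn:taylor}, the entries of the remainder are bounded by $\eta$, and
those of the main part by $2$.

Each $P_i(u)$ is a polynomial of degree at most $T$ in the affine coordinates of
$\PP^m$, and so defines an element of $H^0(Y, L^{\otimes T})$. Since the $y_j$
lie on $Y$, the row $\left( P_i(u(z_j)) \right)_{j \in I}$ is a linear function
of that element. Hence the main parts span a space of dimension at most $R$.
Expand the determinant by multilinearity into $2^{\#I}$ terms. Each non-zero
term contains at least $\#I - R$ remainder columns, whence
\[
\Vert \Delta_k \Vert (\psi_k(y_1), \ldots, \psi_k(y_N))
\leq 4^N N! \, \eta^{\#I - R}.
\]
(As $\eta < 1$, this also holds when $\#I < R$.) In other words,
\[
G_k(y_1, \ldots, y_N) \geq
r^2 \left( \frac{\#I}{N} - \frac{R}{N} \right) - \frac{\log 4}{n}.
\]
For large $k$, the numbers $R$ and $N$ are the values at $T$ and $n$ of one
polynomial of degree $q$. So $R/N \to (9\kappa^4+2)^q r^{2q}$, and we may take
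$c_1 = (9\kappa^4+2)^q$.
\QED

The second lemma is the box principle.

\begin{Lemma}
\label{lem:box}
There is $c_2 > 0$ with the following property. Let $r > 0$ be sufficiently
small, and let $x_1, \ldots, x_l \in X(\CC)$ with $l \geq 2$. Then
$\dist(x_a, x_b) \leq r$ holds for a proportion at least $c_2 r^{2e} - 1/l$ of
the ordered pairs $(a,b)$ with $a \neq b$.
\end{Lemma}

\Proof
Lelong's inequality \cite[Chapter~3, \S 2]{GH} states that a purely
$e$-dimensional analytic subset of a Euclidean ball of radius $t$ which passes
through the center has $2e$-dimensional volume at least $\pi^e t^{2e}/e!$.
If some points of $X(\CC)$ have mutual distances greater than $r/2$, then the
balls of radius $r/4$ around them are disjoint. As $X(\CC)$ has finite volume,
there are at most $1/(c_2 r^{2e})$ such points, for a suitable $c_2 > 0$.
The closed balls of radius $r/2$ around a maximal set of such points cover
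$X(\CC)$. Thus $X(\CC)$ can be partitioned into $Q \leq 1/(c_2 r^{2e})$ sets of
diameter at most $r$.

Suppose that the $i$-th set contains $x_a$ for $l_i$ values of $a$.
By the Cauchy--Schwarz inequality, the number of pairs in question is at least
$\sum_i l_i(l_i - 1) \geq l^2/Q - l$. There are fewer than $l^2$ pairs in all.
\QED

{\sl Proof of Proposition}~\ref{prop:local}.\quad
Since $q > e$, we can fix $r$ so small that both lemmas apply and
$c_2 r^{2e} > c_1 r^{2q}$. For each $j$, as $\gamma$ runs over
$\mathfrak{S}_{2N}$, the pair $(\gamma(2j-1), \gamma(2j))$ takes every ordered
pair of distinct indices as its value equally often. So, averaging
Lemma~\ref{lem:cluster} over $\gamma$ and applying Lemma~\ref{lem:box}, we get
\[
E_k(x_1, \ldots, x_{2N}) \geq
r^2 \left( c_2 r^{2e} - \frac{1}{2N} - c_1 r^{2q} \right) - o(1)
\]
uniformly on $X(\CC)^{2N}$. Finally, $N \to \infty$ because $q \geq 1$.
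\QED

\section{Height of a subvariety and heights of its points}
We return to the field $K$, and assume the condition $(*)$ of
Lemma~\ref{lem:model}.

\begin{Proposition}
\label{prop:cut}
On an $e$-dimensional subvariety $V$ of $A_{\overline{K}}$, the points $x$ with
$h(x) \leq (e+1)h(V)$ are Zariski dense.
\end{Proposition}

\Proof
We use induction on $e$, the case $e=0$ being trivial.
Let $e \geq 1$, and let $Z$ be a proper closed subset of $V$.
Tuples of roots of unity are Zariski dense in $\overline{K}^{m+1}$. So there are
roots of unity $\zeta_0, \ldots, \zeta_m$ such that $s = \sum_a \zeta_a s_a$
vanishes identically neither on $V$ nor on any irreducible component of $Z$.
Let $V_1, \ldots, V_l$ be the irreducible components of $V \cap \{ s = 0 \}$.
They have dimension $e-1$. None of them is contained in $Z$, for it would then
be a component of $Z$.

Take a finite extension $K'$ over which $V$, the $V_i$ and the $\zeta_a$ are
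defined, and let $\VV$ and $\VV_i$ be the closures of $V$ and $V_i$ in
$\mathcal{A} \times_B B'$. Since $B'$ is normal, the $\zeta_a$ are regular
functions on it. Hence $s$ is a global section of $\LL$ on $\VV$, and
$\Vert s \Vert \leq 1$ by $(*)$. Its divisor on $\VV$ is
$\sum_i m_i \VV_i + \WW$, where $m_i > 0$, $\WW$ is effective, and
$\sum_i m_i \deg_L(V_i) = \deg_L(V)$ by B\'ezout's theorem. Put
$\alpha = \acherncl_1(\overline{\LL})^{e} \cdot \acherncl_1(\overline{H}_1)
\cdots \acherncl_1(\overline{H}_d)$, and let $\omega$ be the corresponding
product of curvature forms. The inductive formula for intersection numbers reads
\[
\adeg( \acherncl_1(\overline{\LL}) \cdot \alpha \mid \VV )
= \sum_i m_i \, \adeg(\alpha \mid \VV_i) + \adeg(\alpha \mid \WW)
+ \int_{\VV(\CC)} (-\log \Vert s \Vert) \, \omega.
\]
The last two terms are non-negative. Dividing by $[K':K]$, we find
\[
(e+1) \, h(V) \deg_L(V) \geq \sum_i e \, h(V_i) \, m_i \deg_L(V_i).
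\]
Thus $e \, h(V_i) \leq (e+1)h(V)$ for some $i$. By induction,
$V_i \setminus Z$ contains a point $x$ with $h(x) \leq e \, h(V_i)$.
\QED

\section{Subvarieties of canonical height zero over finitely generated fields}
We can now prove the theorem of the introduction, whose notation we keep.

\begin{Theorem}
\label{thm:main}
Suppose that $\overline{B}$ is big. Then three conditions on a subvariety $X$ of
$A_{\overline{K}}$ are equivalent:
\begin{enumerate}
\item
$X$ is a torsion translate of an abelian subvariety.
\item
For each $\epsilon > 0$, the points $x \in X(\overline{K})$ with
$\hat{h}_L(x) \leq \epsilon$ are Zariski dense in $X$.
\item
$\hat{h}_L(X) = 0$.
\end{enumerate}
\end{Theorem}

\Proof
After a finite extension of $K$ and an application of Lemma~\ref{lem:model},
we may assume that $X$ is defined over $K$ and that $(*)$ holds.
Put $e = \dim X$ and $Y = X - X$. The main step is the following lemma.

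\begin{Lemma}
\label{lem:dimension}
If \textup{(2)} holds, then $\dim Y = \dim X$.
\end{Lemma}

\Proof
Since $Y$ contains a translate of $X$, it is enough to rule out
$\dim Y > \dim X$. Assume this inequality, and make the choices of
\S\ref{subsec:construction} over $K$ for every $k$.

Fix $k$. For each $\gamma \in \mathfrak{S}_{2N}$, the morphism
$X^{2N} \to Y^N$ given by $y_j = x_{\gamma(2j-1)} - x_{\gamma(2j)}$ is
surjective. Therefore the condition
\begin{equation}
\label{eqn:nonzero}
\Delta_k(\psi_k(y_1), \ldots, \psi_k(y_N)) \neq 0
\end{equation}
defines a non-empty open subset of the irreducible variety
$X_{\overline{K}}^{2N}$. A product of Zariski dense sets of points is Zariski
dense. So by (2) there are points $x_1, \ldots, x_{2N}$ of $X$, rational over a
finite extension $K'$, which have $\hat{h}_L(x_a) \leq 1/k$ and satisfy
\eqref{eqn:nonzero} for all $\gamma$. For $\sigma \in \Sigma$, put
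\[
\phi_k(\sigma) = \Av_{\tau \mid \sigma} E_k(\tau x_1, \ldots, \tau x_{2N}) \geq 0,
\]
where $E_k$ is formed on the complex variety $X \otimes_{K,\sigma} \CC$.
Proposition~\ref{prop:local}, applied to each $\sigma$ separately, gives
\begin{equation}
\label{eqn:positive}
\liminf_{k \to \infty} \phi_k(\sigma) > 0 \quad\text{for every $\sigma \in \Sigma$.}
\end{equation}

On the other hand, each difference $y = x_a - x_b$ has $\hat{h}_L(y) \leq 4/k$
by the parallelogram law. By \eqref{eqn:compare},
\[
h_{nv}(\psi_k(y)) = h_{nv}(y) + h_{nv}(ky) \leq \frac{4(k^2+1)}{k} + 2C.
\]
Apply Lemma~\ref{lem:liouville} to $\Delta_k$ for each $\gamma$, take the mean,
and divide by $nN$. Since $n = (k^2+1)D$ and $\log N! \leq N \log N$, the result is
\[
\int_{\Sigma} \phi_k \, d\mu \leq
\frac{4}{k} + \frac{2C}{k^2+1} + \mu(\Sigma) \frac{\log N}{n}.
\]
The right side tends to $0$, because $N$ grows polynomially in $n$.
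By Fatou's lemma, $\int_{\Sigma} \liminf_k \phi_k \, d\mu = 0$.
This contradicts \eqref{eqn:positive} and \eqref{eqn:mass}.
\QED

We turn to the three implications.

\medskip
``(1) $\Longrightarrow$ (3)'':
Only finitely many subvarieties occur among the $[k](X)$ with $k \geq 1$.
Hence $h([k](X))/k^2 \to 0$.

\medskip
``(3) $\Longrightarrow$ (2)'':
Let $Z$ be a proper closed subset of $X$. Since $[k]$ is finite, $[k](Z)$ is a
proper closed subset of the $e$-dimensional variety $[k](X)$.
By Proposition~\ref{prop:cut}, there is a point $x$ of $X$ with
$kx \notin [k](Z)$ and $h(kx) \leq (e+1)h([k](X))$.
Then $x \notin Z$, and by \eqref{eqn:compare},
\[
\hat{h}_L(x) = \frac{\hat{h}_L(kx)}{k^2} \leq \frac{(e+1)h([k](X)) + C}{k^2}.
\]
By (3), this is at most $\epsilon$ when $k$ is large.

\medskip
``(2) $\Longrightarrow$ (1)'':
Take $x \in X(\overline{K})$. The irreducible variety $Y$ contains $X - x$, and
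the two have the same dimension by Lemma~\ref{lem:dimension}. So $Y = X - x$,
and $Y - Y = X - X = Y$. Thus $Y$ is an abelian subvariety and $X = x + Y$.

Let $\rho : A \to A/Y$ be the quotient, and let $L'$ be a symmetric ample line
bundle on $A/Y$. Choose $t \geq 1$ such that
$L^{\otimes t} \otimes \rho^*(L')^{\otimes -1}$ is ample. For all
$x' \in X(\overline{K})$ we have
\[
0 \leq \hat{h}_{L'}(\rho(x)) = \hat{h}_{L'}(\rho(x')) \leq t \, \hat{h}_L(x').
\]
By (2), $\rho(x)$ has height zero, so it is torsion. This means that
$lx \in Y(\overline{K})$ for some $l \geq 1$. As $Y(\overline{K})$ is divisible,
$lx = ly$ for some $y \in Y(\overline{K})$. Then $x - y$ is a torsion point, and
$X = (x-y) + Y$.
\QED

To finish, take for $X$ a smooth projective curve of genus $g \geq 2$ over $K$,
with Jacobian $J$, and let $j$ and $L_{\Theta}$ be as in the introduction.

\begin{Corollary}
\label{cor:curve}
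For a big polarization, $\hat{h}_{L_{\Theta}}(j(X)) > 0$.
\end{Corollary}

\Proof
The height is non-negative because the model is nef.
The differences $j(x) - j(x') = (2g-2)(x'-x)$ generate $J$, which has dimension
$g \geq 2$. So the curve $j(X)$ is not a translate of an abelian subvariety, and
its height is non-zero by Theorem~\ref{thm:main}.
\QED

\end{document}
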